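\documentclass{amsart}
\usepackage[hmargin=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,pifont}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\DDD}{\mathscr D}
\newcommand{\GGG}{\mathscr G}
\newcommand{\HHH}{\mathscr H}
\newcommand{\MMM}{\mathscr M}
\newcommand{\RRR}{\mathscr R}
\newcommand{\SSS}{\mathscr S}
\newcommand{\FFFF}{\mathfrak F}
\newcommand{\nn}{\mathbf n}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
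\numberwithin{equation}{section}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. (#2)}}

\title[Steady states of a kinetic Fokker-Planck equation]{An elementary proof of existence and stability of non-equilibrium steady states for a kinetic Fokker-Planck equation in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q84, 35B40, 82C05}
\keywords{Kinetic Fokker-Planck equation, thermostats, Maxwell boundary condition, non-equilibrium steady states}

\begin{document}

\begin{abstract}
Evans and Medina proved that a weakly non-linear kinetic Fokker-Planck equation, with BGK thermostats and a non-isothermal Maxwell boundary condition, has an exponentially stable steady state. We give a short proof of their three theorems, including the linear theory on which they rest, using only textbook functional analysis. It needs no ultracontractivity theorem, Harnack inequality, dual problem or Krein-Rutman theorem. The main observation is that the extension of a solution by zero satisfies a velocity averaging estimate in the whole space. The proof also allows measurable boundary coefficients, gives uniqueness for the non-linear evolution, and provides a basin of attraction of radius proportional to $1/\alpha$, where $\alpha$ is the strength of the non-linearity.
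\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A gas that exchanges heat with reservoirs at several temperatures may settle into a time-independent state which is not a Maxwellian. There is usually no formula for such a non-equilibrium steady state (NESS), so its existence, its tails and its stability all have to be extracted from the equation.

Evans and Medina \cite{EM} did this for a kinetic Fokker-Planck (KFP) equation in a bounded domain whose diffusion coefficient depends weakly on the total energy. Their proof builds on the substantial linear theory of \cite{CGMM,CM-Landau}. Here we prove the same results directly, without using any statement from these three papers.

\subsection{Framework}

Let $d\ge3$ and let $\Omega\subset\R^d$ be a bounded connected open set of class $C^{1,1}$. We extend its outer unit normal to a Lipschitz field $n=n(x)$ on $\overline\Omega$. Set $\OO=\Omega\times\R^d$ and $\UU=(0,\infty)\times\OO$. For $\alpha\in[0,1/2)$ the problem is
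\begin{equation}\label{eq:NL}
\left\{\begin{aligned}
&\partial_tf=-v\cdot\nabla_xf+\big(\alpha\EE_f+(1-\alpha)\tau(x)\big)\Delta_vf+\Div_v(vf)+\GGG f\quad\text{in }\UU,\\
&\gamma_-f=\RRR\gamma_+f,\qquad f_{t=0}=f_0 .
\end{aligned}\right.
\end{equation}
The total energy and the BGK thermostat are
$$
\EE_f=\frac1d\int_\OO|v|^2f,\qquad
\GGG f=\sum_{j=1}^{\mathcal N}\eta_j\Ind_{\Omega_j}(\varrho_f\MM_{T_j}-f),\qquad \varrho_f=\int_{\R^d}f\dd v,
$$
where $\eta_j\ge0$, $T_j>0$, $\Omega_j\subset\Omega$ is measurable and $\MM_T=(2\pi T)^{-d/2}e^{-|v|^2/2T}$. The functions $\gamma_\pm f$ are the traces of $f$ on $\Sigma_\pm=\{(x,v)\in\partial\Omega\times\R^d:\pm n\cdot v>0\}$. The Maxwell operator is $\RRR=(1-\iota)\SSS+\iota\DDD$, with
$$
\SSS g(x,v)=g(x,\VV_xv),\qquad \DDD g(x,v)=\MMM_{\Theta(x)}(v)\int_{\R^d}g(x,w)(n\cdot w)_+\dd w,
$$
where $\VV_xv=v-2(n\cdot v)n$ and $\MMM_\Theta=\sqrt{2\pi/\Theta}\,\MM_\Theta$. It is positive and preserves the flux:
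\begin{equation}\label{eq:flux}
\int_{\R^d}(\RRR g)\,(n\cdot v)_-\dd v=\int_{\R^d}g\,(n\cdot v)_+\dd v .
\end{equation}
The functions $\tau$, $\Theta$, $\iota$ of $x$ are only assumed to be measurable, with
$$
0<\tau_0\le\tau\le\tau_1,\qquad 0<\Theta_*\le\Theta\le\Theta^*,\qquad 0\le\iota\le1 .
$$

\subsection{Main results}

Let $\jv=(1+|v|^2)^{1/2}$. As in \cite{EM}, a weight $\omega=\jv^k\exp(\zeta\jv^s)$ is \emph{admissible} if
$$
s=0,\ \zeta\ge0,\ k>d+1,\qquad\text{or}\qquad s\in(0,1],\ \zeta>0,\ k\ge0 .
$$
We write $\|f\|_{L^p_\omega}=\|\omega f\|_{L^p}$ and call $\int_\OO f$ the mass of $f$. Weak solutions are defined in Subsection~\ref{ssec:notation}. A steady solution is a time-independent weak solution for some admissible weight. Inequalities between functions hold almost everywhere.

The first result concerns the linear equation.

\begin{theo}\label{theo:L}
Let $\alpha=0$. Problem \eqref{eq:NL} has exactly one steady solution $\FFFF^0$ of mass one. It belongs to $L^2(\Omega;H^1(\R^d))\cap L^\infty(\OO)$, and for every admissible $\omega$,
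$$
\|\nabla_v\FFFF^0\|_{L^2_\omega(\OO)}<\infty,\qquad 0<\FFFF^0\lesssim\omega^{-1}.
$$
Every $f_0\in L^2_\omega(\OO)$ gives rise to a unique global weak solution $f$, which is renormalized and belongs to $C(\R_+;L^2_\omega(\OO))$. There are $C,\lambda>0$ such that, whenever $f_0$ has mass one,
$$
\|f_t-\FFFF^0\|_{L^2_\omega(\OO)}\le Ce^{-\lambda t}\|f_0-\FFFF^0\|_{L^2_\omega(\OO)}\qquad\forall t\ge0 .
$$
\end{theo}

The second one provides the NESS of the non-linear equation.

\begin{theo}\label{theo:NESS}
There is $\alpha^\star\in(0,1/2)$ such that, for $\alpha\in(0,\alpha^\star)$, problem \eqref{eq:NL} has a steady solution $\FFFF^\alpha\in L^2(\Omega;H^1(\R^d))\cap L^\infty(\OO)$ of mass one. For every admissible $\omega$ there is $C_\omega$, independent of $\alpha$, such that
\begin{equation}\label{eq:NESS}
\|\nabla_v\FFFF^\alpha\|_{L^2_\omega(\OO)}\le C_\omega,\qquad 0<\FFFF^\alpha\le C_\omega\,\omega^{-1},\qquad \EE_{\FFFF^\alpha}\le2\EE_{\FFFF^0}.
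\end{equation}
\end{theo}

The third one gives its stability.

\begin{theo}\label{theo:stab}
Let $\omega$ be admissible. There are $\alpha^{\star\star}\in(0,\alpha^\star)$ and $\delta,\lambda,C>0$ with the following property. If $\alpha\in(0,\alpha^{\star\star})$, and if $f_0$ has mass one and satisfies
$$
\|f_0-\FFFF^\alpha\|_{L^2_\omega(\OO)}\le\delta/\alpha,
$$
then \eqref{eq:NL} has a unique global weak solution $f\in C(\R_+;L^2_\omega(\OO))$, and
$$
\|f_t-\FFFF^\alpha\|_{L^2_\omega(\OO)}\le Ce^{-\lambda t}\|f_0-\FFFF^\alpha\|_{L^2_\omega(\OO)}\qquad\forall t\ge0 .
$$
In particular $f-\FFFF^\alpha\in L^2_\omega(\UU)$.
\end{theo}

These statements contain \cite[Theorems 1.1--1.3]{EM}. There $\Theta$ is Lipschitz, $\iota$ is continuous, and the radius in the last theorem is $\delta$ instead of $\delta/\alpha$. The membership in $L^2_\omega(\UU)$ stated in \cite[Theorem 1.3]{EM} has to be read for the perturbation $f-\FFFF^\alpha$, which is the unknown constructed there.

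The simplification has one cost. Our spectral gap comes from compactness, so we obtain no computable value for $\lambda$, $\alpha^\star$, $\alpha^{\star\star}$ or $\delta$. The theorems of \cite{EM} do not assert such values, but the Doeblin-Harris method behind them is a constructive one.

\subsection{Motivation and state of the art}

In \eqref{eq:NL} heat enters and leaves through a bath at temperature $\tau$, through the thermostats at temperatures $T_j$, and through the wall at temperature $\Theta$. The model goes back to Carlen, Esposito, Lebowitz, Marra and Mouhot \cite{CELMM}, who worked on the torus. We refer to \cite{EM,EP} for surveys of NESS in kinetic theory, and list the works closest to our proof.

\smallskip\noindent$\bullet$
For linear KFP equations with Maxwell reflection, Fonte Sanchez, Gabriel and Mischler \cite[Section 11]{FGM} obtained non-constructive exponential convergence when the wall temperature is constant. Bernard \cite{Bernard} treated absorbing walls through a positive compact semigroup. We follow the same general scheme of compactness and positivity. Constructive results based on ultracontractivity are due to Carrapatoso and Mischler \cite{CM-KFP} and, for a variable wall temperature, to Carrapatoso, Gabriel, Medina and Mischler \cite{CGMM}. The latter use the Harnack inequality of \cite{GIMV}.

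\smallskip\noindent$\bullet$
The use of Lions' representation theorem \cite{Lions} for KFP equations goes back to Degond \cite{Degond}. Traces and renormalization at the boundary are developed in \cite{Mischler,CM-Landau,Zhu}, and pairs formed by a solution and its trace are used in \cite{Zhu,Valentini}. The sharp trace theory is due to Niebel and Valentini \cite{NV}. The idea of twisting a weight by a function of $n\cdot v$ divided by a power of $\jv$ is taken from \cite{CM-KFP,CM-Landau,CGMM}.

\smallskip\noindent$\bullet$
Lemma~\ref{lem:average} is a non-sharp averaging lemma of the type found in \cite{GLPS,Bouchut}. Extension by zero has been combined with averaging for the stationary Boltzmann equation in \cite{CCHS}. The logarithmic transform and the iteration on powers are Moser's \cite{Moser}; see \cite{GI,PP} for their kinetic versions and \cite{Coulhon} for a related extrapolation argument for semigroups. The spectral argument of Proposition~\ref{prop:gap} is the classical one for quasi-compact operators, see for instance \cite{Hennion}.

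\smallskip\noindent$\bullet$
The scalar fixed point of Section~\ref{sec:NESS} is that of \cite{EM}, which follows Evans and Menegaki \cite{EMen}. For a thermostatted Boltzmann equation on the torus, Evans and Pilakoutas \cite{EP} also perturb the semigroup at $\alpha=0$, and they also reach large data when $\alpha$ is small.

\subsection{First observations and strategy of the proof}

Freezing the energy in \eqref{eq:NL} leads to the operator
$$
\LL f=\LL_\Lambda f=-v\cdot\nabla_xf+\Div_v(\Lambda\nabla_vf+vf)+\GGG f,\qquad 0<\Lambda_0\le\Lambda(x)\le\Lambda_1,
$$
with $\Lambda$ measurable. A change of $\Lambda$ produces a divergence in $v$, so the only linear problem we need is
\begin{equation}\label{eq:lin}
\partial_tf=\LL f+\Div_vG,\qquad\gamma_-f=\RRR\gamma_+f,\qquad f_{t=0}=f_0 .
\end{equation}

\smallskip\noindent\ding{172} \emph{Well-posedness.}
A weight that is small on incoming velocities makes $\RRR$ a contraction, without having to match the wall Maxwellian. The defect in this contraction controls $(n\cdot v)\gamma f$ in $L^2$. Taking the trace as an unknown, we then solve \eqref{eq:lin} by one application of the Riesz theorem.

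\smallskip\noindent\ding{173} \emph{Compactness and gain of integrability.}
Extending $f$ by zero creates a source on the boundary with density $(n\cdot v)\gamma f$, which is exactly the quantity just controlled. Such a source costs less than one derivative in $(t,x)$, so velocity averaging still applies, and it applies up to the boundary.

\smallskip\noindent\ding{174} \emph{Spectral gap.}
For a solution $f\ge0$, the set $\{f>0\}$ does not depend on $v$ because of diffusion, and then it does not depend on $x$ because of transport. So the $L^1$ norm of a solution of mass zero decreases strictly. With \ding{173}, this gives exponential decay.

\smallskip\noindent\ding{175} \emph{Pointwise bound.}
Jensen's inequality for the semigroup allows us to apply \ding{173} to powers of the steady state.

\smallskip\noindent\ding{176} \emph{The non-linear problem.}
The NESS comes from the intermediate value theorem. Its stability comes from the contraction principle, applied to \eqref{eq:lin} with $\Lambda=\tau$.

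\subsection{Structure of the paper}

Section~\ref{sec:toolbox} contains the weights, a chain rule and the averaging lemma. Section~\ref{sec:semigroup} constructs the linear semigroup and proves its compactness and positivity properties. Sections~\ref{sec:L}, \ref{sec:NESS} and \ref{sec:stab} prove the three theorems in turn.

\subsection{Notation}\label{ssec:notation}

An admissible weight is radial and satisfies
$$
\jv^3\lesssim\omega,\qquad \jv^2\omega^{-1}\in L^2(\R^d),\qquad |\nabla\omega|\lesssim\omega .
$$
Given $\omega$, we set $X=L^2_\omega(\OO)$, we let $X_0$ be its subspace of functions of mass zero, and we define $V$ by the norm $\|f\|_V^2=\|\jv^{s/2}f\|_X^2+\|\nabla_vf\|_X^2$. By the Cauchy-Schwarz inequality, $\|\jv^2f\|_{L^1}\lesssim\|f\|_X$ and $\GGG$ is bounded on $X$. We fix a cut-off $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ near $0$. Constants depend on $\Lambda$ only through $\Lambda_0$ and $\Lambda_1$, unless we say otherwise.

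For $T>0$ let $Q=(0,T)\times\Omega$, $\UU_T=Q\times\R^d$, $\partial\UU_T=\partial Q\times\R^d$ and $\Gamma_\pm=(0,T)\times\Sigma_\pm$. We put $Y=\partial_t+v\cdot\nabla_x$ and denote by $\nn$ the normal component of $(1,v)$ on $\partial Q$. Thus $\nn=-1$ at $t=0$, $\nn=1$ at $t=T$, and $\nn=n\cdot v$ on $\Gamma_\pm$. A \emph{test function} is a compactly supported Lipschitz function on $\overline Q\times\R^d$.

Let $f,\nabla_vf,J,H\in L^2(\UU_T)$ and $\nn\,\gamma f\in L^1(\partial\UU_T)$. We say that $Yf=\Div_vJ+H$ \emph{holds with trace} $\gamma f$ if, for all test functions $\varphi$,
\begin{equation}\label{eq:Green}
\int_{\partial\UU_T}\gamma f\,\varphi\,\nn=\int_{\UU_T}\big(fY\varphi-J\cdot\nabla_v\varphi+H\varphi\big).
\end{equation}
This identity determines $\gamma f$. All our equations have this form; for \eqref{eq:lin}, $J=\Lambda\nabla_vf+vf+G$ and $H=\GGG f$. A \emph{weak solution} on $(0,T)$ is a function $f\in L^2(0,T;V)$ for which the equation holds with a trace that equals $f_0$ at $t=0$, belongs to $X$ at $t=T$, and satisfies $\gamma_-f=\RRR\gamma_+f$ and
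$$
\|\gamma_+f\|_\Gamma^2:=\int_{\Gamma_+}(\gamma_+f)^2\,\omega^2\jv^{-3}(n\cdot v)^2<\infty .
$$
A global weak solution is one on every $(0,T)$. For \eqref{eq:NL} with $\alpha>0$ we also require $f\in C([0,T];X)$, so that $\EE_f$ is bounded.

The Cauchy-Schwarz inequality bounds the flux $\int|g|(n\cdot v)_+\dd v$ in $L^2((0,T)\times\partial\Omega)$ by $C\|g\|_\Gamma$. Therefore
\begin{equation}\label{eq:trace}
\|\nn\, g\|_{L^1(\Gamma_+)}+\|\nn\,\RRR g\|_{L^1(\Gamma_-)}+\|\omega\jv^{-3/2}\,\nn\,\RRR g\|_{L^2(\Gamma_-)}\le C_T\|g\|_\Gamma .
\end{equation}

\section{Toolbox}\label{sec:toolbox}

\subsection{A weight and a barrier}

For $A\ge1$ define on $\overline\Omega\times\R^d$
$$
r=\frac{n\cdot v}{\jv^3},\qquad\theta=\frac1{1+e^{-Ar}} .
$$
Both $\theta$ and $1-\theta$ are bounded below by a positive constant depending on $A$, and
\begin{equation}\label{eq:theta1}
|v\cdot\nabla_x\theta|+\jv|\nabla_v\theta|+|\Delta_v\theta|\le C_A\jv^{-1}.
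\end{equation}
For $(x,v)\in\Sigma_+$ we have $0<r\le1$ and
\begin{equation}\label{eq:theta2}
\theta\ge\frac12,\qquad\theta(x,\VV_xv)=1-\theta=e^{-Ar}\theta,\qquad(1-\theta)\,n\cdot v\le\frac{\jv^3}A .
\end{equation}

\begin{lem}\label{lem:weight}
Let $\omega$ be admissible and $m=\theta\omega^2$, with $A$ large enough. Then, for $x\in\partial\Omega$,
\begin{equation}\label{eq:bdry}
\int_{\R^d}(\RRR g)^2\,m\,(n\cdot v)_-\dd v\le\int_{\R^d}\Big(1-\frac r2\Big)g^2\,m\,(n\cdot v)_+\dd v .
\end{equation}
Moreover there are $c,M>0$ such that, for every compactly supported Lipschitz $\psi$ on $\overline\OO$,
\begin{multline}\label{eq:Garding}
\int_\OO\Big[(\Lambda\nabla_v\psi+v\psi)\cdot\nabla_v(m\psi)-m\psi\,\GGG\psi-\frac12\psi^2\,v\cdot\nabla_xm\Big]\\
\ge c\int_\OO\big(|\nabla_v\psi|^2+2\jv^s\psi^2\big)m-M\int_\OO\psi^2 .
\end{multline}
\end{lem}

\begin{proof}
By convexity it is enough to prove \eqref{eq:bdry} for $\SSS$ and for $\DDD$. For $\SSS$, change $v$ into $\VV_xv$ and use \eqref{eq:theta2} together with $e^{-Ar}\le1-r/2$. For $\DDD$, the Cauchy-Schwarz inequality bounds the left-hand side by $\int g^2m(n\cdot v)_+$ times
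$$
\int\MMM_\Theta^2\,m\,(n\cdot v)_-\dd v\int\frac{(n\cdot v)_+}m\dd v\le\frac2A\int\MMM_\Theta^2\,\omega^2\jv^3\dd v\int\frac{|v|}{\omega^2}\dd v .
$$
We fix $A$ so that this factor is at most $1/2$ for all $\Theta\in[\Theta_*,\Theta^*]$. As $1/2\le1-r/2$, this proves \eqref{eq:bdry}.

In \eqref{eq:Garding}, integrate $m\psi\,v\cdot\nabla_v\psi$ by parts and apply Young's inequality to $\Lambda\psi\nabla_v\psi\cdot\nabla_vm$. The loss part of $\GGG$ has a good sign, and its gain part has Gaussian decay. So the left-hand side is at least
$$
\frac12\int_\OO\big(\Lambda_0|\nabla_v\psi|^2+\varpi\psi^2\big)m-C\|\psi\|_X\|\psi\|_{L^2},
$$
where, by \eqref{eq:theta1},
\begin{align*}
\varpi&:=v\cdot\nabla_v\log m-d-v\cdot\nabla_x\log m-\Lambda_1|\nabla_v\log m|^2\\
&\phantom{:}=2v\cdot\nabla\log\omega-d-4\Lambda_1|\nabla\log\omega|^2+O(\jv^{-1}).
\end{align*}
Now $\nabla\log\omega=(k+\zeta s\jv^s)\,v/\jv^2$. As $|v|\to\infty$, we get $\varpi\to2k-d>0$ if $s=0$, and $\varpi\sim2\zeta s\jv^s$ if $s>0$. Hence $\varpi\ge c'\jv^s-C\Ind_{|v|\le R}$ for some $c',R>0$, and Young's inequality gives \eqref{eq:Garding}.
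\end{proof}

\begin{lem}\label{lem:barrier}
Let $\zeta>0$ and $W=(1-\theta)e^{-\zeta\jv}$, with $A$ large enough. Then $\RRR\gamma_+W\le\gamma_-W$, and $\LL W\le\kappa W$ for some $\kappa>0$.
\end{lem}

\begin{proof}
On $\Sigma_-$, \eqref{eq:theta2} gives
$$
\SSS\gamma_+W\le\tfrac12e^{-\zeta\jv}\le W,\qquad\DDD\gamma_+W\le\frac{\MMM_\Theta}A\int\langle w\rangle^3e^{-\zeta\langle w\rangle}\dd w .
$$
The last expression is at most $\frac12e^{-\zeta\jv}$ for large $A$. The second claim follows from \eqref{eq:theta1}, since $v\cdot\nabla e^{-\zeta\jv}\le0$ and all other terms of $\LL W$ are $O(W)$.
\end{proof}

\subsection{The chain rule}

The next lemma is known in several forms \cite{Mischler,CM-Landau,Zhu}. We include the proof, which is short because $Y$ commutes with convolution in $(t,x)$.

\begin{lem}\label{lem:chain}
Assume that $Yf=\Div_vJ+H$ holds with trace $\gamma f$. If $\beta\in C^2(\R)$ has bounded first and second derivatives, then for all test functions $\varphi$,
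\begin{equation}\label{eq:chain}
\int_{\partial\UU_T}\beta(\gamma f)\,\varphi\,\nn=\int_{\UU_T}\Big(\beta(f)Y\varphi-J\cdot\nabla_v\big(\beta'(f)\varphi\big)+H\beta'(f)\varphi\Big).
\end{equation}
\end{lem}

\begin{proof}
\step{1}{Localization}
The $\eps$-neighbourhood $N_\eps\subset Q$ of the edges $\{0,T\}\times\partial\Omega$ has measure $O(\eps^2)$. Multiply $\varphi$ by a cut-off in $(t,x)$ that vanishes near the edges, equals $1$ outside $N_\eps$ and has gradient $O(1/\eps)$. This gradient contributes $O(\|\beta(f)\varphi\|_{L^2(N_\eps\times\R^d)})=o(1)$ to \eqref{eq:chain}. So we may assume that $\varphi$ vanishes near the edges. By a partition of unity, we may further assume that its support in $z=(t,x)$ lies in a small ball $B$ which meets at most one face of $Q$.

\step{2}{Regularization}
Choose a smooth probability density $\rho$ on $\R^{1+d}$ such that $z+\eps\operatorname{supp}\rho\subset Q$ for all $z\in B\cap\overline Q$ and all small $\eps$. If $B$ meets a face, any $\rho$ concentrated near the inner normal will do. Put $f^\eps(z,v)=\int f(z+\eps z',v)\rho(z')\dd z'$, and define $J^\eps$ and $H^\eps$ likewise. Then $f^\eps$, $\nabla_vf^\eps$, $J^\eps$, $H^\eps$ converge to $f$, $\nabla_vf$, $J$, $H$ in $L^2((B\cap Q)\times\R^d)$, and $Yf^\eps=\Div_vJ^\eps+H^\eps$. The function $f^\eps$ is smooth in $z$ up to the boundary, with values in $H^1(\R^d)$. It therefore satisfies \eqref{eq:chain} over $B$, even if only $\beta''$ is bounded, and so do the differences $f^\eps-f^{\eps'}$.

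\step{3}{Convergence of the traces}
Extend $\nn$ to $B\cap\overline Q$ as $\pm1$ or as $n\cdot v$, according to the face. Apply \eqref{eq:chain} to $f^\eps-f^{\eps'}$, with $\beta(y)=y^2$ and with the test function $\nn\phi$, where $\phi\ge0$ is a cut-off. We get
$$
\int_{\partial\UU_T}(f^\eps-f^{\eps'})^2\,\nn^2\phi\longrightarrow0\qquad\text{as }\eps,\eps'\to0 .
$$
Thus $\nn f^\eps$ converges in $L^2_{\rm loc}((B\cap\partial Q)\times\R^d)$. Comparing \eqref{eq:Green} for $f^\eps$ and for $f$ shows that the limit is $\nn\,\gamma f$. Since $\beta$ is Lipschitz, $\nn\beta(f^\eps)\to\nn\beta(\gamma f)$ in the same space. We now pass to the limit in \eqref{eq:chain} along a subsequence for which $f^\eps\to f$ almost everywhere.
\end{proof}

\subsection{An averaging lemma}

\begin{lem}\label{lem:average}
Let $\jv g,\nabla_vg,J\in L^2(\R^{1+2d})$ and $H\in L^2_vH^{-3/4}_{t,x}$. If $Yg=\Div_vJ+H$ in the sense of distributions on $\R^{1+2d}$, then
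$$
\|\jv^{-1}g\|_{H^{1/24}(\R^{1+2d})}\lesssim\|g\|_{L^2}+\|\nabla_vg\|_{L^2}+\|J\|_{L^2}+\|H\|_{L^2_vH^{-3/4}_{t,x}} .
$$
\end{lem}

\begin{proof}
Take the Fourier transform in $(t,x)$, with variable $\xi=(\xi_0,\xi')$, and set
$$
N(\xi)=\|\hat g(\xi)\|_{H^1_v}+\|\hat J(\xi)\|_{L^2_v}+\langle\xi\rangle^{-3/4}\|\hat H(\xi)\|_{L^2_v}.
$$
Regularity in $v$ is given, so it suffices to show that $\|\jv^{-1}\hat g(\xi)\|_{L^2_v}^2\lesssim|\xi|^{-1/12}N(\xi)^2$ for almost every $|\xi|\ge1$. Let $y$ be the component of $v$ along $\xi'$, and write
$$
a:=\frac{\xi_0+v\cdot\xi'}{|\xi|}=a_0+a_1y,\qquad a_0^2+a_1^2=1,\quad a_1>0 .
$$
The equation reads $i|\xi|a\hat g=\Div_v\hat J+\hat H$. Let $\eps\in(0,1]$. The function $a/(a^2+\eps^2)$ and its gradient in $v$ are bounded by $\eps^{-2}$. Testing the equation with $\overline{\hat g}\,a/(a^2+\eps^2)$ thus gives
$$
\int\frac{a^2}{a^2+\eps^2}|\hat g|^2\dd v\lesssim\eps^{-2}|\xi|^{-1/4}N(\xi)^2 .
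$$
On the other hand, the integral of $|\hat g|^2$ over a hyperplane $\{y=\text{const}\}$ is at most $\|\hat g\|_{H^1_v}^2$, and the convolution formula for Poisson kernels gives
$$
\int_\R\frac{\eps^2}{(a_0+a_1y)^2+\eps^2}\,\frac{\mathrm dy}{1+y^2}=\frac{\pi\eps(a_1+\eps)}{a_0^2+(a_1+\eps)^2}\le\pi\eps .
$$
Hence
$$
\int\frac{\eps^2}{a^2+\eps^2}\,\frac{|\hat g|^2}{\jv^2}\dd v\le\pi\eps N(\xi)^2 .
$$
Add the two estimates and take $\eps=|\xi|^{-1/12}$.
\end{proof}

\section{Study of the linear semigroup}\label{sec:semigroup}

Throughout this section $\omega$ is admissible, and $m,c,M$ are given by Lemma~\ref{lem:weight}. We write $|f|_m^2=\int_\OO f^2m$, which defines an equivalent norm on $X$.

\subsection{Weak maximum principle}

\begin{lem}\label{lem:compare}
Let $u\in L^2(0,T;V)$ and $H\in L^2(0,T;X)$. Assume that $\partial_tu=\LL u+H$ holds with a trace such that $\gamma_-u\le\RRR\gamma_+u$. Denoting by $u_0$ and $u_T$ the traces at $t=0$ and $t=T$, we have
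$$
\int_\OO(u_T)_+\le\int_\OO(u_0)_++\int_{\{u>0\}}H .
$$
\end{lem}

\begin{proof}
Take a smooth convex $\beta$ with $\beta=0$ on $\R_-$, $\beta'=1$ on $[\eps,\infty)$ and $\beta''\le2/\eps$. Use \eqref{eq:chain} with $\varphi=\chi(|v|/R)$. Since $\jv u$, $\jv\nabla_vu$ and $H$ are integrable, we can let $R\to\infty$. Dropping the term $-\Lambda\beta''(u)|\nabla_vu|^2$, we find
$$
\int_{\partial\UU_T}\beta(\gamma u)\,\nn\le2\int_{\{0<u<\eps\}}|v||\nabla_vu|+\int_{\UU_T}(\GGG u+H)\beta'(u).
$$
As $\eps\to0$ this becomes $\int_{\partial\UU_T}(\gamma u)_+\nn\le\int_{\{u>0\}}(\GGG u+H)$. Now $\Ind_{u>0}\,\GGG u\le\GGG(u_+)$, whose integral is zero. Finally $(\gamma_-u)_+\le\RRR\big((\gamma_+u)_+\big)$, so by \eqref{eq:flux} the contribution of $\Gamma_+\cup\Gamma_-$ to the left-hand side is non-negative.
\end{proof}

\subsection{Well-posedness and energy estimates}

\begin{prop}\label{prop:WP}
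For $f_0\in X$ and $G\in L^2(0,T;X^d)$, problem \eqref{eq:lin} has a unique weak solution on $(0,T)$. It belongs to $C([0,T];X)$, its mass is constant, and
\begin{equation}\label{eq:energy}
\sup_{t\le T}\|f_t\|_X+\|f\|_{L^2(0,T;V)}+\|\gamma_+f\|_\Gamma\le Ce^{CT}\big(\|f_0\|_X+\|G\|_{L^2(0,T;X)}\big).
\end{equation}
If $G=0$, then also
\begin{equation}\label{eq:Lyap}
\|f_T\|_X\le Ce^{-cT}\|f_0\|_X+C\|f\|_{L^2(\UU_T)} .
\end{equation}
The constant $C$ does not depend on $T$.
\end{prop}

\begin{proof}
For $b\in L^\infty(\OO)$ and $H\in L^2(0,T;X)$, consider more generally
\begin{equation}\label{eq:aux}
\partial_tf=\LL f-bf+\Div_vG+H,\qquad\gamma_-f=\RRR\gamma_+f,\qquad f_{t=0}=f_0 .
\end{equation}

\step{1}{Uniqueness}
Let $u$ be $e^{-\kappa t}$ times the difference of two solutions, where $b+\kappa\ge1$. Lemma~\ref{lem:compare} with source $-(b+\kappa)u$ gives $u_+=0$. By symmetry $u=0$.

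\step{2}{Existence when $b\ge b_0:=M/m-c$}
Let $\HHH$ be the Hilbert space of triples $U=(f,g,f_T)$, standing for a function and its traces on $\Gamma_+$ and at $t=T$, with norm
$$
\|U\|_\HHH^2=2c\int_{\UU_T}\big(|\nabla_vf|^2+\jv^sf^2\big)m+\frac12\int_{\Gamma_+}g^2\,m\,r\,|\nn|+|f_T|_m^2 .
$$
The middle term is equivalent to $\|g\|_\Gamma^2$. Solving \eqref{eq:aux} means finding $U\in\HHH$ such that $\mathfrak a(U,\varphi)=\ell(\varphi)$ for all test functions $\varphi$, where
\begin{align*}
\mathfrak a(U,\varphi)&=\int_\OO f_T\,\varphi(T)+\int_{\Gamma_+}g\,\varphi\,|\nn|-\int_{\Gamma_-}(\RRR g)\,\varphi\,|\nn|\\
&\qquad+\int_{\UU_T}\big[-fY\varphi+(\Lambda\nabla_vf+vf)\cdot\nabla_v\varphi+(bf-\GGG f)\varphi\big],\\
\ell(\varphi)&=\int_\OO f_0\,\varphi(0)+\int_{\UU_T}(H\varphi-G\cdot\nabla_v\varphi).
\end{align*}
Write $\varphi=m\psi$, so that $\psi$ also ranges over all test functions. By \eqref{eq:trace}, the form $\mathfrak a(\cdot,m\psi)$ is continuous on $\HHH$. Hence it equals $\langle\cdot,B\psi\rangle_\HHH$ for some $B\psi\in\HHH$ which depends linearly on $\psi$.

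We evaluate it at $\tilde\psi=(\psi,\psi|_{\Gamma_+},\psi(T))$, using
$$
-\int_{\UU_T}\psi\,Y(m\psi)=-\frac12\int_{\UU_T}\psi^2\,v\cdot\nabla_xm-\frac12\int_{\partial\UU_T}\psi^2m\,\nn .
$$
The boundary terms of $2\mathfrak a(\tilde\psi,m\psi)$ add up to
$$
|\psi(T)|_m^2+|\psi(0)|_m^2+\int_{\Gamma_+}\psi^2m|\nn|+\int_{\Gamma_-}(\psi^2-2\psi\,\RRR\psi)\,m|\nn| .
$$
We bound them below by means of $\psi^2-2\psi\RRR\psi\ge-(\RRR\psi)^2$ and \eqref{eq:bdry}. We bound the interior terms below by means of \eqref{eq:Garding} and $b\ge b_0$. The result is the first inequality in
$$
\|\tilde\psi\|_\HHH^2+|\psi(0)|_m^2\le2\langle\tilde\psi,B\psi\rangle_\HHH\le2\|\tilde\psi\|_\HHH\|B\psi\|_\HHH\le\|\tilde\psi\|_\HHH^2+\|B\psi\|_\HHH^2 .
$$
Therefore $|\psi(0)|_m\le\|B\psi\|_\HHH$ and $\|\tilde\psi\|_\HHH\le2\|B\psi\|_\HHH$. As $|\nabla_vm|\lesssim m$, it follows that $B\psi\mapsto\ell(m\psi)$ is a well-defined bounded linear form on the range of $B$. The Riesz theorem on the closure of this range provides a solution $U$, with
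\begin{equation}\label{eq:Riesz}
\|U\|_\HHH\le|f_0|_m+C\|G\|_{L^2(0,T;X)}+C\|H\|_{L^2(0,T;X)} .
\end{equation}

\step{3}{Estimates}
Take for $b$ a positive constant $\kappa\ge\sup b_0$, solve \eqref{eq:aux} with source $\Div_v(e^{-\kappa t}G)$, and multiply by $e^{\kappa t}$. This solves \eqref{eq:lin}. From \eqref{eq:Riesz} we get the bound on the last two norms in \eqref{eq:energy}, and
\begin{equation}\label{eq:sharp}
|f_T|_m\le e^{\kappa T}\big(|f_0|_m+C\|G\|_{L^2(0,T;X)}\big).
\end{equation}
If $G=0$, then $e^{ct}f$ solves \eqref{eq:aux} with $b=b_0$ and $H=Me^{ct}f/m$. By Step 1 it is the solution built in Step 2. Since $\omega/m$ is bounded, \eqref{eq:Riesz} gives \eqref{eq:Lyap}. Finally, $f_T$ has the same mass as $f_0$: take $\varphi=\chi(|v|/R)$ in \eqref{eq:Green}, let $R\to\infty$ and use \eqref{eq:flux}.

\step{4}{Continuity in time}
Let $f_t$ denote the final trace of the solution on $(0,t)$. Continuing that solution by the one on $(t,T)$ with datum $f_t$ gives a solution on $(0,T)$, which must be $f$. So $f$ is the solution on both subintervals. Testing with $\varphi(x,v)$ shows that $t\mapsto\int_\OO f_t\varphi$ is absolutely continuous on $[0,T]$. Testing with $\phi(t)\varphi(x,v)$ then shows that $f_t=f(t,\cdot)$ for almost every $t$. Estimate \eqref{eq:sharp} at time $t$ completes \eqref{eq:energy}.

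As $t\to0$ we now have $f_t\rightharpoonup f_0$ in $X$ and $\limsup|f_t|_m\le|f_0|_m$, so $f_t\to f_0$ strongly. Applying \eqref{eq:energy} to $f(\cdot+\eps)-f$, we conclude that
$$
\sup_{t\le T-\eps}\|f_{t+\eps}-f_t\|_X\le C_T\big(\|f_\eps-f_0\|_X+\|G(\cdot+\eps)-G\|_{L^2(0,T-\eps;X)}\big)\longrightarrow0
$$
as $\eps\to0$.
\end{proof}

For $G=0$ we write $f_t=S_tf_0$. This defines a strongly continuous semigroup on $X$. By uniqueness it does not depend on $\omega$, because any two admissible weights dominate a common polynomial one. It preserves mass and, by Lemma~\ref{lem:compare}, positivity. Consequently $\|S_tf_0\|_{L^1}\le\|f_0\|_{L^1}$. If $W$ and $\kappa$ are as in Lemma~\ref{lem:barrier}, then Lemma~\ref{lem:compare}, applied to $S_tW-e^{\kappa t}W$ with a polynomial weight, gives
\begin{equation}\label{eq:SW}
S_tW\le e^{\kappa t}W .
\end{equation}

\begin{rem}\label{rem:renorm}
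The solutions of \cite{EM} are weak solutions in our sense. Conversely, ours are renormalized by Lemma~\ref{lem:chain}. Formula \eqref{eq:chain} extends to any $\beta$ with $\beta''\in L^\infty$ for which its boundary integral is defined (on this integrability, see \cite{NV}). To see this, apply it to mollifications of $\beta(y)\chi(y/j)$, and recall that $\nabla_vf=0$ almost everywhere on the preimage of a null set.

The trace also has the slightly better weight used in \cite{EM}. Take $\beta(y)=y^2\chi(y/j)$ and $\varphi=(n\cdot v)\omega^2\jv^{-2}\chi(|v|/j)$. By \eqref{eq:energy}, all terms of \eqref{eq:chain} other than the integrals over $\Gamma_\pm$ are bounded uniformly in $j$. Fatou's lemma then gives $\omega\jv^{-1}(n\cdot v)\gamma f\in L^2(\Gamma_\pm)$.
\end{rem}

\subsection{Compactness and gain of integrability}

\begin{prop}\label{prop:gain}
There is $q=q(d)>2$ such that, for $T>0$ and $f_0\in X$, the solution $f_t=S_tf_0$ satisfies
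\begin{equation}\label{eq:gain}
\|\omega\jv^{-3}f\|_{L^q(\UU_T)}\le C_T\|f_0\|_X .
\end{equation}
Moreover the map $f_0\mapsto f$ is compact from $X$ to $L^2(\UU_T)$.
\end{prop}

\begin{proof}
Let $w=\omega\jv^{-3/2}$ and $J=\Lambda\nabla_vf+vf$. Extend $f$, $J$ and $\GGG f$ by zero for $(t,x)\notin Q$, and let $\sigma$ be the surface measure on $\partial Q$. By \eqref{eq:Green},
$$
Y(wf)=\Div_v(wJ)-J\cdot\nabla w+w\,\GGG f-(w\,\nn\,\gamma f)\,\sigma\qquad\text{on }\R^{1+2d}.
$$
By \eqref{eq:energy}, the functions $\jv wf$, $\nabla_v(wf)$, $wJ$, $J\cdot\nabla w$ and $w\GGG f$ are bounded in $L^2$ by $C_T\|f_0\|_X$. By \eqref{eq:energy} and \eqref{eq:trace}, the same bound holds for $w\,\nn\,\gamma f$ in $L^2(\partial\UU_T)$. Since $Q$ is a bounded Lipschitz domain, restriction is bounded from $H^{3/4}(\R^{1+d})$ to $L^2(\partial Q)$. By duality, $(w\,\nn\,\gamma f)\sigma$ is bounded in $L^2_vH^{-3/4}_{t,x}$. Lemma~\ref{lem:average} therefore gives
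$$
\|\omega\jv^{-5/2}f\|_{H^{1/24}(\R^{1+2d})}\le C_T\|f_0\|_X .
$$
Sobolev's embedding yields \eqref{eq:gain}, with $\frac1q=\frac12-\frac1{24(1+2d)}$. Rellich's theorem yields compactness in $L^2(Q\times\{|v|<R\})$ for every $R$. The $L^2$ norm of $f$ on $\{|v|\ge R\}$ is at most $C_TR^{-3}\|f_0\|_X$, so compactness holds in $L^2(\UU_T)$.
\end{proof}

\subsection{Strict positivity}

\begin{prop}\label{prop:pos}
If $f_0\in X$ is non-negative and not zero, then $f_t=S_tf_0$ is positive almost everywhere in $\UU$.
\end{prop}

\begin{proof}
We know that $f\ge0$. For $\eps\in(0,1)$ let $u_\eps=\log(1+f/\eps)$, and let $0\le\varphi\in C_c^\infty(\UU)$. Lemma~\ref{lem:chain} gives
$$
\int u_\eps(Y+\Lambda\Delta_v)\varphi+\int\Lambda|\nabla_vu_\eps|^2\varphi=\int\frac f{f+\eps}\,v\cdot(\nabla_v\varphi-\varphi\nabla_vu_\eps)-\int\frac{\GGG f}{f+\eps}\,\varphi .
$$
Since $\GGG f\ge-f\sum_j\eta_j$, Young's inequality leads to
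\begin{equation}\label{eq:log}
\int u_\eps(Y+\Lambda\Delta_v)\varphi+\frac{\Lambda_0}2\int|\nabla_vu_\eps|^2\varphi\le C_\varphi,
\end{equation}
with $C_\varphi$ independent of $\eps$. By dominated convergence, $u_\eps/|\log\eps|$ tends to $I:=\Ind_{\{f>0\}}$ in $L^1_{\rm loc}$ as $\eps\to0$.

We use \eqref{eq:log} twice. First, it shows that $\int|\nabla_vu_\eps|^2\varphi=O(|\log\eps|)$, so that $\nabla_vu_\eps/|\log\eps|\to0$ in $L^2_{\rm loc}$. Hence $I=I(t,x)$. Second, dividing it by $|\log\eps|$ gives $\int I\,Y\varphi\le0$, because $\int I\Lambda\Delta_v\varphi=0$. Take $\varphi=\phi(t,x)\rho(v)$, where $\phi\ge0$ and $\rho$ is a probability density with an arbitrary mean $v_0\in\R^d$. Then
$$
\int I\,\partial_t\phi\dd t\dd x+v_0\cdot\int I\,\nabla_x\phi\dd t\dd x\le0\qquad\forall v_0\in\R^d,
$$
which forces $\nabla_xI=0$. As $\Omega$ is connected, $I$ depends only on $t$. The mass of $f_t$ is positive for every $t$, so $I=1$.
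\end{proof}

\section{Proof of Theorem \ref{theo:L}}\label{sec:L}

\subsection{Spectral gap}

\begin{prop}\label{prop:gap}
There are $C,\lambda>0$, which may depend on $\omega$ and on the function $\Lambda$, such that $\|S_th\|_X\le Ce^{-\lambda t}\|h\|_X$ for all $h\in X_0$ and $t\ge0$.
\end{prop}

\begin{proof}
Fix $T$ such that $Ce^{-cT}\le1/2$ in \eqref{eq:Lyap}. By the spectral radius formula and \eqref{eq:energy}, it suffices to show that $z-S_T$ is invertible on the complexification of $X_0$ whenever $|z|\ge1$.

\step{1}{Reduction to eigenvalues}
By \eqref{eq:Lyap} and Proposition~\ref{prop:gain},
$$
\|S_Th\|_X\le\tfrac12\|h\|_X+\|Kh\|_{L^2(\UU_T)}
$$
for a compact operator $K:X_0\to L^2(\UU_T)$. Choose an orthogonal projection $P$ of finite rank in $X_0$ with $\|K(1-P)\|\le1/4$. Then $\|S_T(1-P)\|\le3/4$. Thus $z-S_T$ is the sum of the invertible operator $z-S_T(1-P)$ and an operator of finite rank. By the Fredholm alternative, it is invertible unless $z$ is an eigenvalue.

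\step{2}{Eigenvalues have modulus less than one}
Let $h\in X_0$ be real and not zero. Then neither $h_+$ nor $h_-$ is zero. By Proposition~\ref{prop:pos}, there is $t\in(0,T)$ such that $S_th_+$ and $S_th_-$ are both positive almost everywhere. Therefore
$$
\|S_Th\|_{L^1}\le\|S_th_+-S_th_-\|_{L^1}<\|S_th_+\|_{L^1}+\|S_th_-\|_{L^1}=\|h\|_{L^1}.
$$
This strict inequality extends to complex $h\neq0$ of mass zero, because
$$
4\|h\|_{L^1}=\int_0^{2\pi}\|\operatorname{Re}(e^{i\vartheta}h)\|_{L^1}\dd\vartheta .
$$
So $S_Th=zh$ with $h\ne0$ implies $|z|<1$.
\end{proof}

\subsection{The steady state and its bounds}

\begin{prop}\label{prop:steady}
Problem \eqref{eq:lin} with $G=0$ has a unique steady solution $F=F_\Lambda$ of mass one. For every admissible $\omega$,
$$
\|F\|_V\le C_\omega,\qquad0<F\le C_\omega\,\omega^{-1},
$$
where $C_\omega$ depends on $\Lambda$ only through $\Lambda_0$ and $\Lambda_1$.
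\end{prop}

\begin{proof}
\step{1}{Existence and uniqueness}
Let $g=\MM_1/|\Omega|$. For $t'\in[0,1]$, the function $S_{t'}g-g$ is bounded in $X_0$, so Proposition~\ref{prop:gap} gives $\|S_{t+t'}g-S_tg\|_X=O(e^{-\lambda t})$. Hence $S_tg$ converges as $t\to\infty$, in $L^2_\omega(\OO)$ for every admissible $\omega$. Its limit $F$ is non-negative, has mass one and satisfies $S_tF=F$. It is unique by Proposition~\ref{prop:gap} and positive by Proposition~\ref{prop:pos}. The constants of Proposition~\ref{prop:gap} play no role in the next two steps.

\step{2}{Bound in $V$}
We use in turn \eqref{eq:Lyap} with $Ce^{-cT}\le1/2$, H\"older's inequality and \eqref{eq:gain}. For some $\vartheta=\vartheta(q)\in(0,1)$,
$$
\|F\|_X\lesssim\|F\|_{L^2}\le\|F\|_{L^1}^{1-\vartheta}\|F\|_{L^q}^{\vartheta}\lesssim\|F\|_X^{\vartheta}.
$$
So $\|F\|_X\lesssim1$, and then $\|F\|_V\lesssim1$ by \eqref{eq:energy}.

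\step{3}{Pointwise bound}
Every admissible weight is $O(e^{\zeta\jv})$ for some $\zeta>0$. It is thus enough to bound $u=F/W$, where $W$ is given by Lemma~\ref{lem:barrier} and $\zeta$ is arbitrary. Define $k$ by $(k-3)q=2k$, and set
$$
\omega=\jv^ke^{\zeta\jv},\qquad\mathrm d\mu=\jv^{2k}\dd x\dd v .
$$
Since $\omega W$ is comparable to $\jv^k$, estimate \eqref{eq:gain} for this weight reads
\begin{equation}\label{eq:gainmu}
\int_0^1\big\|W^{-1}S_t(W\phi)\big\|_{L^q(\mu)}^q\dd t\le C\|\phi\|_{L^2(\mu)}^q .
\end{equation}
Let $p\ge1$ be such that $u^p\in L^2(\mu)$. By convexity, $u^p\ge py^{p-1}u-(p-1)y^p$ for every constant $y>0$. Multiply by $W$ and apply the positive operator $S_t$. Since $S_tF=F$, \eqref{eq:SW} gives
$$
W^{-1}S_t(Wu^p)\ge py^{p-1}u-(p-1)y^pe^{\kappa t}.
$$
Outside a null set this holds for all rational $y>0$, hence for all $y>0$. Choosing $y=e^{-\kappa t}u(x,v)$, we obtain
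$$
W^{-1}S_t(Wu^p)\ge e^{-\kappa(p-1)t}u^p\ge e^{-\kappa}u^p\qquad\text{for }0\le t\le1/p .
$$
Then \eqref{eq:gainmu} gives $\|u^p\|_{L^q(\mu)}\le Cp\,\|u^p\|_{L^2(\mu)}$, that is,
$$
\|u\|_{L^{qp}(\mu)}\le(Cp)^{1/p}\|u\|_{L^{2p}(\mu)} .
$$
Iterate this with $p=(q/2)^i$, $i=0,1,\dots$ The product of the constants converges, so $\|u\|_{L^\infty}\lesssim\|u\|_{L^2(\mu)}\lesssim\|F\|_{L^2_\omega}$. The last norm is bounded by Step 2.
\end{proof}

\subsection{Proof of Theorem \ref{theo:L}}

Take $\Lambda=\tau$ and $\FFFF^0=F_\tau$. Proposition~\ref{prop:steady} gives the assertions on $\FFFF^0$. Proposition~\ref{prop:WP} and Remark~\ref{rem:renorm} give those on the Cauchy problem. The decay is Proposition~\ref{prop:gap} applied to $f_0-\FFFF^0\in X_0$. \qed

\section{Proof of Theorem \ref{theo:NESS}}\label{sec:NESS}

Set $\Lambda_0=\tau_0/2$ and $\Lambda_1=\tau_1+\EE_{\FFFF^0}$. For $\alpha\in(0,1/2)$ and $\nu\in[0,2\EE_{\FFFF^0}]$, the function $\Lambda_{\alpha,\nu}=\alpha\nu+(1-\alpha)\tau$ takes its values in $[\Lambda_0,\Lambda_1]$.

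\begin{lem}\label{lem:cont}
If $\Lambda$ and $\Lambda'$ take values in $[\Lambda_0,\Lambda_1]$, then
$|\EE_{F_{\Lambda'}}-\EE_{F_\Lambda}|\le C_\Lambda\|\Lambda'-\Lambda\|_{L^\infty}$, with $C_\Lambda$ independent of $\Lambda'$.
\end{lem}

\begin{proof}
Fix one admissible weight. The function $h=F_{\Lambda'}-F_\Lambda\in X_0$ is a time-independent solution of \eqref{eq:lin} with $G=(\Lambda'-\Lambda)\nabla_vF_{\Lambda'}$. By Proposition~\ref{prop:gap}, choose $T$ such that the semigroup of $\LL_\Lambda$ satisfies $\|S_Th\|_X\le\frac12\|h\|_X$ on $X_0$. Estimate \eqref{eq:energy} for $h-S_th$ and Proposition~\ref{prop:steady} give
$$
\tfrac12\|h\|_X\le\|h-S_Th\|_X\le C_T\|G\|_X\le C_TC_\omega\|\Lambda'-\Lambda\|_{L^\infty}.
$$
It remains to recall that $|\EE_h|\lesssim\|h\|_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:NESS}]
Let $\Phi_\alpha(\nu)$ be the energy of $F_{\Lambda_{\alpha,\nu}}$. By Lemma~\ref{lem:cont}, $\Phi_\alpha$ is continuous on $[0,2\EE_{\FFFF^0}]$ and
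$$
|\Phi_\alpha(\nu)-\EE_{\FFFF^0}|\le C_\tau\,\alpha\,(2\EE_{\FFFF^0}+\tau_1).
$$
Choose $\alpha^\star\in(0,1/2)$ so that the right-hand side is at most $\EE_{\FFFF^0}$ for $\alpha<\alpha^\star$. Then $\Phi_\alpha$ maps $[0,2\EE_{\FFFF^0}]$ into itself, so it has a fixed point $\nu$ by the intermediate value theorem. The function $\FFFF^\alpha=F_{\Lambda_{\alpha,\nu}}$ has energy $\nu$, and is therefore a steady solution of \eqref{eq:NL}. Since $\Lambda_0$ and $\Lambda_1$ do not depend on $\alpha$, Proposition~\ref{prop:steady} gives \eqref{eq:NESS} for all admissible weights.
\end{proof}

\section{Proof of Theorem \ref{theo:stab}}\label{sec:stab}

In this section $\omega$ is fixed and $\Lambda=\tau$, so that $\LL$ and $S_t$ do not depend on $\alpha$. Choose $T$ such that $S_T$ has norm at most $1/4$ on $X_0$, and define $\lambda$ by $e^{\lambda T}=2$. Let $Z$ be the Banach space of functions $h\in C(\R_+;X_0)$ such that
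$$
\|h\|_Z:=\sup_{t\ge0}e^{\lambda t}\|h_t\|_X+\|e^{\lambda t}h\|_{L^2(\R_+;V)}<\infty .
$$

\begin{lem}\label{lem:source}
The solution $h$ of \eqref{eq:lin} with datum $h_0\in X_0$ satisfies
$$
\|h\|_Z\lesssim\|h_0\|_X+\|e^{\lambda t}G\|_{L^2(\R_+;X)} .
$$
\end{lem}

\begin{proof}
Let $I_j=(jT,(j+1)T)$, $a_j=2^j\|h_{jT}\|_X$ and $g_j=2^j\|G\|_{L^2(I_j;X)}$. The mass of $h_{jT}$ is zero, and \eqref{eq:energy} bounds $h_{(j+1)T}-S_Th_{jT}$ by $C\|G\|_{L^2(I_j;X)}$. Hence $a_{j+1}\le\frac12a_j+Cg_j$, which implies $\|(a_j)\|_{\ell^2}\lesssim a_0+\|(g_j)\|_{\ell^2}$. By \eqref{eq:energy} again,
$$
2^j\Big(\sup_{t\in I_j}\|h_t\|_X+\|h\|_{L^2(I_j;V)}\Big)\lesssim a_j+g_j .
$$
Take the $\ell^2$ norm in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:stab}]
Write $F=\FFFF^\alpha$ and $h_0=f_0-F\in X_0$. The function $f=F+h$ solves \eqref{eq:NL} if and only if $h$ solves \eqref{eq:lin} with datum $h_0$ and with
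$$
G=G[h]:=\alpha(\EE_F+\EE_h-\tau)\nabla_v(F+h)-\alpha(\EE_F-\tau)\nabla_vF .
$$

\step{1}{Existence and decay}
For $h\in Z$, let $\Psi(h)$ be the solution of \eqref{eq:lin} with datum $h_0$ and $G=G[h]$. We have $G[0]=0$ and
\begin{equation}\label{eq:diff}
G[h]-G[g]=\alpha(\EE_F+\EE_h-\tau)\nabla_v(h-g)+\alpha\,\EE_{h-g}\nabla_v(F+g).
\end{equation}
The function $e^{\lambda t}\EE_{h}$ is bounded by $C\|h\|_Z$ both in $L^\infty(\R_+)$ and in $L^2(\R_+)$. Also, $\EE_F$ and $\|\nabla_vF\|_X$ are bounded uniformly in $\alpha$ by \eqref{eq:NESS}. Lemma~\ref{lem:source} therefore gives a constant $K$, independent of $\alpha$, such that $\|\Psi(0)\|_Z\le K\|h_0\|_X$ and
$$
\|\Psi(h)-\Psi(g)\|_Z\le K\alpha(1+\|h\|_Z)\|h-g\|_Z+K\alpha(1+\|g\|_Z)\|h-g\|_Z ,
$$
where the two terms correspond to those of \eqref{eq:diff}. Set
$$
\alpha^{\star\star}=\min\Big(\frac{\alpha^\star}2,\frac1{8K}\Big),\qquad\delta=\frac1{16K^2},\qquad R=2K\|h_0\|_X .
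$$
If $\alpha<\alpha^{\star\star}$ and $\|h_0\|_X\le\delta/\alpha$, then $K\alpha(1+R)\le1/4$. So $\Psi$ is $\frac12$-Lipschitz on the closed ball of radius $R$ in $Z$. It maps this ball into itself, because $\|\Psi(0)\|_Z\le R/2$. Its fixed point $h$ gives a global weak solution $f=F+h$, and the bound $\|h\|_Z\le2K\|h_0\|_X$ contains the decay estimate.

\step{2}{Uniqueness}
Let $F+g$ be another weak solution with the same datum, and suppose that $g=h$ on $[0,t_0]$ for some $t_0\ge0$. Let $N_\eps$ be the norm $\|h-g\|_Z$ computed on $[0,t_0+\eps]$ only. Apply Lemma~\ref{lem:source} to the source \eqref{eq:diff}, cut off after time $t_0+\eps$. Estimating the first term as above, we get
$$
N_\eps\le\Big(\frac14+C\|\nabla_v(F+g)\|_{L^2(t_0,t_0+\eps;X)}\Big)N_\eps .
$$
So $N_\eps=0$ for small $\eps$. Since $g$ and $h$ are continuous in time, they coincide on $\R_+$.
\end{proof}

\end{document}
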